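\documentclass[11pt,a4paper]{article}
\usepackage[totalheight=24cm,totalwidth=17cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prim}{\mathrm{prim}}

\title{Paving Matroids: The Threshold for Realizability\\ and Typical Matroid Varieties}
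\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how many dependencies a typical matroid of fixed rank can carry while remaining realizable. For every $r\geq3$ there is an explicit constant $c_r$ with the following property. Among the matroids of rank $r$ with $n$ points and about $cn$ nonbases, almost all are realizable over $\CC$ if $c<c_r$, and almost none is realizable over any field if $c>c_r$. Almost all of these matroids are paving, and $c_3\approx1.976$. Below the threshold, the matroid variety has a component of the expected dimension, and its equations of degree up to a constant times $n$ come from nilpotent submatroids. In rank three, the whole realization space is a normal complete intersection of the expected dimension, and its singular locus has codimension linear in $n$.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

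\section{Introduction}

A matroid of rank $r$ is \emph{paving} if none of its circuits has fewer than $r$ elements. Such matroids are expected to account for almost all matroids \cite{MNWW}. This paper concerns their realization spaces $\Gamma_M$ and the closures of these spaces, the matroid varieties $V_M$ of \cite{GGMS}. Any description of $V_M$, by equations or by components, has to settle whether $V_M$ is empty and how large it is. When each nonbasis is a hyperplane, there is a natural guess. A set $U$ of points has $(r-1)|U|$ projective coordinates, and each nonbasis inside $U$ imposes one equation. So $M$ should be realizable when no set of points carries more equations than coordinates, and the codimension of $V_M$ should then be the number of nonbases.

For individual matroids the guess can fail badly, since Mn\"ev's universality theorem \cite{Mnev} encodes arbitrary systems of polynomial equations in realization spaces of rank three. The general positive results concern matroids that can be assembled from free choices. Liwski and Mohammadi \cite{LM1} proved that a paving matroid is realizable if each point lies on at most two dependent hyperplanes, and they found equations for its variety. Their later work treats nilpotent, solvable and inductively connected matroids \cite{LM2,LM3}. In rank three, all these classes require that the configuration disappears when points on at most two lines are deleted repeatedly. When a large part survives this process, the points cannot be placed one at a time. One faces a large coupled nonlinear system, whose degenerate solutions form families of much higher dimension than the family being sought.

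\medskip
\noindent{\bf Our contributions.}
We ask whether the failures are typical or exceptional.

\begin{question}\label{q}
In a fixed rank, does the dimension count correctly predict the realizability of almost all matroids, and the dimension of their varieties?
\end{question}

Let $Q(u,k)$ be the probability that a Poisson variable of mean $u$ is at least $k$. Let $u_r$ be the positive solution of $uQ(u,r-1)=r(r-1)Q(u,r)$, and put
\begin{equation}\label{cr}
c_r=\frac{u_r}{r\,Q(u_r,r-1)^{r-1}}.
\end{equation}
By \cite{FKP}, this is the density at which a random family of $r$-sets first violates the count. In the next three theorems, $r\geq3$ and $c>0$ are fixed, $m/n\to c$, and $M$ is uniformly random among the matroids of rank $r$ on $[n]$ with exactly $m$ nonbases. One may equally choose $M$ among the paving ones. We write \emph{w.h.p.}\ for ``with probability tending to $1$ as $n\to\infty$''.

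\begin{theorem}[Theorems~\ref{above} and~\ref{below}]\label{A}
Let $K$ be an algebraically closed field.
\begin{itemize}
\item If $c<c_r$, then w.h.p.\ $M$ is realizable over $K$, and $V_M\subset K^{rn}$ has an irreducible component of codimension $m$.
\item If $c>c_r$, then w.h.p.\ $M$ is not realizable over any field.
\end{itemize}
\end{theorem}

The first part is the main one. We solve the circuit equations over a finite field whose size does not depend on $n$, using a second moment argument. In such a solution many points coincide, so it is far from being a realization. The same moment estimate over the dual numbers shows that the solution is a smooth point, and this lets us deform it to a realization. The deformation is flexible enough to determine the matroid ideal $I_M$ in a linear range of degrees.

\begin{theorem}[Theorem~\ref{below}]\label{B}
Let $c<c_r$ and let $K$ be algebraically closed. There is $\beta>0$ such that w.h.p.\ every set $S$ of at most $\beta n$ points lies in a set $\overline S$ of at most $(2r+1)|S|$ points for which $M|\overline S$ is nilpotent and
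\[I_M\cap K[x_i:i\in\overline S]=I_{M|\overline S}.\]
\end{theorem}

For point-line configurations, a second and independent argument controls every component.

\begin{theorem}[Theorem~\ref{rank3}]\label{C}
Let $r=3$, $K=\CC$ and $c<c_3$. There is $\eta>0$ such that w.h.p.:
\begin{itemize}
\item $V_M$ is nonempty, and all its irreducible components have dimension $3n-m$;
\item the circuit polynomials define $\Gamma_M$ as a reduced and normal complete intersection;
\item the singular locus of $\Gamma_M$ has codimension at least $\eta n$.
\end{itemize}
\end{theorem}

\medskip\noindent{\bf Related work.}
For the matroids considered here, $rn-m$ is the naive dimension of \cite{LM3}, and it agrees with the count given by Ford's expected codimension \cite{Ford}. It is shown in \cite{LM3} to be the true dimension for inductively connected elementary split matroids, building on work on line arrangements that goes back to \cite{NY}. In the other direction, Roy \cite{Roy} proved that universality persists for systems of three-point lines with at most five lines through each point, and found nonreduced examples with four. So sparsity alone does not give our conclusions. Nelson \cite{Nelson} proved that almost all matroids are not realizable, and proposed a statement in the spirit of Question~\ref{q} for rank near $n/2$. The second part of Theorem~\ref{A} is a short application of his bound on zero patterns, which extends \cite{RBG}.

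The closest analogue of Theorem~\ref{A} is the phase transition for generic rigidity of random graphs, due to Kasiviswanathan, Moore and Theran in the plane \cite{KMT} and to Peled in all dimensions \cite{Peled}. There the points are generic and the issue is the rank of a matrix. Here the existence of the points is the main difficulty.

Several tools are adapted from other areas. Weighted second moments and planted models come from random constraint satisfaction \cite{AP,AC}; see \cite{ACGM} for sparse linear systems over finite fields. Our Fourier estimate is related to the spectral incidence bound of \cite{Vinh}. Lemma~\ref{spread}(ii) is a form of the scaling theorems of \cite{Forster,BCCT}, and scaling was applied to deformations of collinear triples in \cite{DGOS}. Lemma~\ref{graph} is in the spirit of Friedman's theorem on the maximum excess of a sheaf on a graph \cite{Friedman}.

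\medskip\noindent{\bf Outline.}
Section~\ref{s2} fixes notation and passes from random matroids to random hypergraphs. Section~\ref{s3} treats densities above the threshold. Section~\ref{s4} proves the moment estimate, and Section~\ref{s5} uses it to construct realizations. Section~\ref{s6} deals with rank three. Section~\ref{s7} gives examples and an application to the degrees of defining equations.

\section{Preliminaries}\label{s2}

The rank $r\geq3$ is fixed throughout, $K$ is an algebraically closed field, and $[n]=\{1,\ldots,n\}$. We refer to \cite{Oxley} for matroid theory.

\subsection{Realization spaces and matroid varieties}

Let $M$ be a matroid of rank $r$ on $[n]$. A \emph{nonbasis} is a dependent $r$-set. To each point $i$ we attach a column $x_i$ of $r$ indeterminates, and $[T]$ denotes the determinant of the columns indexed by an $r$-set $T$. The \emph{realization space} $\Gamma_M\subset K^{rn}$ is the locus where $[T]$ vanishes exactly for the nonbases $T$. Its Zariski closure is $V_M$, and $I_M$ is the ideal of $V_M$. For $S\subset[n]$, we write $I_{M|S}\subset K[x_i:i\in S]$ for the ideal of all realizations of $M|S$ in $K^r$.

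\begin{definition}
The matroid $M$ is \emph{sparse paving} if any two nonbases share at most $r-2$ points. Its \emph{circuit ideal} $I_{\mathcal C(M)}$ is then generated by the brackets of the nonbases. We regard $\Gamma_M$ as the open subscheme of $\operatorname{Spec}K[x]/I_{\mathcal C(M)}$ on which the product $J_M$ of the remaining brackets is invertible. A restriction $M|S$ is \emph{nilpotent} if every nonempty family of nonbases of $M$ inside $S$ has a point lying in exactly one of its members.
\end{definition}

For $n>r$, any family of $r$-sets that pairwise share at most $r-2$ points is the family of nonbases of a paving matroid \cite[Proposition~2.1.24]{Oxley}. Nilpotence says that repeatedly deleting points of degree at most one removes everything, as in \cite{LM2}.

\subsection{Random hypergraphs}

A \emph{hypergraph} $G$ is a sequence of $m$ tuples $e=(e(1),\ldots,e(r))\in[n]^r$, called \emph{edges}. Edges are distinguished by their positions in the sequence. For a set $F$ of edges, $V(F)$ is the set of points occurring in $F$, and a \emph{leaf} of $F$ is a point occurring exactly once. We write $e_G(U)$ for the number of edges with all entries in $U$. The random hypergraph $G(n,m)$ has independent uniform edges.

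\begin{definition}
We call $G$
\begin{itemize}
\item \emph{simple} if each edge has $r$ distinct entries and two edges share at most $r-2$ points; in this case $M(G)$ is the sparse paving matroid whose nonbases are the edges;
\item \emph{$\varepsilon$-sparse} if $e_G(U)\leq(r-1-\varepsilon)|U|$ for all $U\subset[n]$;
\item \emph{$\delta$-expanding} if $|V(F)|\geq(r-\tfrac54)|F|$ whenever $|F|\leq\delta n$.
\end{itemize}
\end{definition}

\begin{remark}\label{leaves}
Let $G$ be $\delta$-expanding. A set $F$ of at most $\delta n$ edges has at least $2|V(F)|-r|F|\geq|F|/2$ leaves. Also $e_G(U)\leq|U|$ whenever $|U|\leq\delta n$, because any $|U|$ edges cover at least $\frac74|U|$ points.
\end{remark}

By the next lemma, it suffices to prove our theorems for $M(G(n,m))$.

\begin{lemma}\label{transfer}
Let $m=O(n)$. Then $G(n,m)$ is simple with probability bounded away from zero. Conditioned on this event, $M(G(n,m))$ is uniform among the sparse paving matroids with $m$ nonbases. These form a proportion $1-o(1)$ of all matroids of rank $r$ on $[n]$ with $m$ nonbases.
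\end{lemma}

\begin{proof}
Each new edge destroys simplicity with probability $O(1/n+m/n^{r-1})=O(1/n)$. This gives the first claim, and the second is clear. In particular, a positive proportion of all families of $m$ $r$-sets define sparse paving matroids.

Suppose that a matroid has nonbases $T,T'$ with $|T\cap T'|=r-1$. Either $T\cap T'$ is dependent, or $T\cup T'$ has rank $r-1$. In both cases some $r+2$ points contain three nonbases. The proportion of families with this property is $O(n^{r+2-3(r-1)})=o(1)$.
\end{proof}

A hypergraph is \emph{$(r-1)$-orientable} if each edge can be assigned to one of its points so that no point receives more than $r-1$ edges. By Hall's theorem, this is the same as being $0$-sparse.

\begin{theorem}[{\cite[Theorem~1.1]{FKP}}]\label{fkp}
Let $c_r$ be as in \eqref{cr}. If $c<c_r$, then $G(n,\lfloor cn\rfloor)$ is $0$-sparse w.h.p. If $c>c_r$, then w.h.p.\ it is not.
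\end{theorem}

The statement in \cite{FKP} is for distinct $r$-sets. Since $G(n,m)$ has on average $O(1)$ repeated or degenerate edges, the two versions agree by the linear margins in the following proof, which applies to either model.

\begin{lemma}\label{random}
\begin{enumerate}
\item[(i)] For every $\kappa$ there is $\delta>0$ with the following property. If at most $\kappa n$ edges are chosen independently, each taking any given value with probability at most $\kappa n^{-r}$, then the hypergraph is $\delta$-expanding w.h.p.
\item[(ii)] If $m/n\to c<c_r$, then $G(n,m)$ is $\varepsilon$-sparse w.h.p., for some constant $\varepsilon>0$.
\item[(iii)] If $m/n\to c>c_r$, then there is $\gamma>0$ such that w.h.p.\ $G=G(n,m)$ has a set $U$ with $|U|\geq\gamma n$ and $e_G(U)\geq(r-1)|U|+\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v$ be the largest integer below $(r-\frac54)j$. The probability that some $j$ edges lie within $v$ points is at most
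\[\binom{\lfloor\kappa n\rfloor}{j}\binom nv\big(\kappa(v/n)^r\big)^j\leq\big(C(j/n)^{1/4}\big)^j,\]
where $C=C(r,\kappa)$. For small $\delta$, the sum over $1\leq j\leq\delta n$ tends to zero.

For the other parts, choose $c'$ strictly between $c$ and $c_r$, and view the smaller of $G(n,m)$ and $G(n,\lfloor c'n\rfloor)$ as an initial segment of the larger. Take $\delta$ from (i), and take $0<\gamma<\min\{1,\delta,|c-c'|\delta^r/2\}$. If a set $U$ with $|U|>\delta n$ is determined by the smaller hypergraph, then w.h.p.\ it contains at least $\gamma n$ of the additional edges.

(ii) A set violating $\gamma$-sparsity has more than $\delta n$ points, by Remark~\ref{leaves}. W.h.p.\ it would then violate $0$-sparsity at density $c'$. By Theorem~\ref{fkp}, we may take $\varepsilon=\gamma$.

(iii) Take a set $U$ violating $0$-sparsity at density $c'$. Again $|U|>\delta n$, and the additional edges give the required excess.
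\end{proof}

\section{Matroids above the threshold}\label{s3}

In this section we show that there are too few realizable matroids violating the count for a random hypergraph to contain one. The \emph{zero pattern} of a list of polynomials at a point is the set of those that vanish there.

\begin{theorem}[{\cite[Theorem~2.1]{Nelson}}]\label{patterns}
Consider $N$ polynomials in $\ZZ[y_1,\ldots,y_v]$ of degree at most $d$, with coefficients in $\{0,\pm1\}$. If
\[k>\binom{Nd+v}{v}\big(\log_2(3k)+Nd\log_2(\mathrm eN)\big),\]
then they have at most $k$ zero patterns, counted over all fields together.
\end{theorem}

\begin{theorem}\label{above}
Let $m/n\to c>c_r$. Then w.h.p.\ a uniformly random matroid of rank $r$ on $[n]$ with $m$ nonbases is not realizable over any field.
\end{theorem}

\begin{proof}
Take $\gamma$ from Lemma~\ref{random}(iii), fix a set $U$ with $|U|\geq\gamma n$, and put $v=(r-1)|U|$. After extending the field, changing basis and rescaling, all vectors of a realization have first coordinate $1$. The brackets on $U$ then become at most $n^r$ polynomials in $v$ variables. By Theorem~\ref{patterns}, they have at most $\mathrm e^{O(n)}n^{(r-1)v}$ zero patterns.

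Any $j$ given $r$-sets are all edges of $G(n,m)$ with probability at most $(m\,r!/n^r)^j$. Summing over $U$, the probability that $G(n,m)$ contains a zero pattern on $U$ with at least $v+\gamma n$ members is at most $\mathrm e^{O(n)}n^{-(r-1)\gamma n}=o(1)$. Now apply Lemmas~\ref{random}(iii) and~\ref{transfer}.
\end{proof}

\section{Counting configurations over finite rings}\label{s4}

The goal of this section is Proposition~\ref{moment}. Over $\FF_q\times\FF_q$ it counts pairs of solutions of the circuit equations, and over the dual numbers it counts tangent vectors.

\begin{setup}\label{setup}
Let $\FF=\FF_q$ with $q$ large, and let $\chi_0$ be a nontrivial additive character of $\FF$. Let $R$ be one of the following rings, with the indicated character $\chi$ and \emph{residue maps} $\pi:R\to\FF$.
\begin{itemize}
\item $R=\FF\times\FF$, with $\chi(a,b)=\chi_0(a+b)$ and the two projections.
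\item $R=\FF[t]/(t^2)$, with $\chi(a+tb)=\chi_0(b)$ and the single map $a+tb\mapsto a$.
\end{itemize}
For $z_1,\ldots,z_r\in R^r$ and $h:R^r\to[0,\infty)$, put
\[\psi_R(z_1,\ldots,z_r)=|R|^r\;\PP_{\lambda\in(R^\times)^r}\Big(\sum_j\lambda_jz_j=0\Big),\qquad
\Lambda_R(h)=\EE\Big[\psi_R(z_1,\ldots,z_r)\prod_jh(z_j)\Big].\]
We define $\psi_\FF$ and $\Lambda_\FF$ in the same way. Averages over finite sets are uniform.
\end{setup}

Write $\hat h(\xi)=\EE_z[h(z)\chi(\xi\cdot z)]$ for $\xi\in R^r$. If $h$ is invariant under $R^\times$, then $\hat h$ is real and invariant. Since $\sum_\xi\chi(\xi\cdot z)=|R|^r\one_{z=0}$, we get
\begin{equation}\label{fourier}
\Lambda_R(h)=\sum_{\xi\in R^r}\hat h(\xi)^r,
\end{equation}
and likewise over $\FF$. We call $\xi$ \emph{primitive} if $\pi(\xi)\neq0$ for every residue map $\pi$, and write $\sum_{\prim}$ for sums over primitive $\xi$.

\begin{definition}[Admissible density]
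A function $f:R^r\to[0,\infty)$ is \emph{admissible} if it is invariant under $R^\times$ and has average $1$ on each fibre of each residue map $\pi:R^r\to\FF^r$. Its \emph{relative entropy} is $D(f)=\EE[f\log f]=\EE[\phi(f)]$, where $\phi(u)=u\log u-u+1\geq0$.
\end{definition}

We use three elementary inequalities, valid for $u\geq0$ and large $A$:
\begin{equation}\label{phi}
(u-1)^2\leq2\max\{1,u\}\phi(u),\qquad u(\log u-1)\leq\phi(u),\qquad(\min\{u,A\}-1)^2\leq\frac{4A}{\log A}\phi(u).
\end{equation}
The first follows from Taylor's formula. The third follows from the first when $u\leq\sqrt A$, and from the second otherwise. In this section, the constants $C$ do not depend on $q$ or $f$.

\begin{lemma}\label{coefficients}
Let $f$ be admissible, and let $h=f$ or $h=f\one_{f\geq b}$ with $b\geq\mathrm e^2$.
\begin{enumerate}
\item[(i)] The sum of $\hat h(\xi)^r$ over the nonprimitive $\xi$ is at least $-\EE h$. It equals $1$ when $h=f$.
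\item[(ii)] For $p\in\{r,2r-2\}$, we have $\sum_{\prim}|\hat h(\xi)|^p\leq Cq^{r+1-p}D(f)/\log q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The characters given by nonprimitive $\xi$ are exactly those that factor through a residue map. Let $h_\pi$ be the function on $\FF^r$ obtained by averaging $h$ over the fibres of $\pi$. By \eqref{fourier} over $\FF$, the sum equals $\Lambda_\FF(h_\pi)$ for the dual numbers, and $\Lambda_\FF(h_{\pi_1})+\Lambda_\FF(h_{\pi_2})-(\EE h)^r$ for the product. Now use $\Lambda_\FF\geq0$, $\EE h\leq1$ and $f_\pi=1$.

(ii) Put $A=2q^{r-1}$. For each $z\neq0$, some fibre of a residue map contains at least $q-1$ elements of the orbit $R^\times z$. For the product, rescale a nonzero component of $z$. For $z=x+ty$, multiply by $1+t\FF$ if $x\neq0$, and by $\FF^\times$ if $x=0$. A fibre has $q^r$ elements, so $f(z)\leq A$ for $z\neq0$, and $f(0)\leq q^r$. Hence $h=h_1+h_2$, where $h_1=\min\{h,A\}$ and $h_2$ is supported at $0$.

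Let $\xi$ be primitive. By admissibility, the set where $\xi\cdot z$ is not a unit has $f$-mass at most $2/q$. If $a$ is a unit, the average of $\chi(\lambda a)$ over $\lambda\in R^\times$ is $(q-1)^{-2}$ for the product and $0$ for the dual numbers. As $h_1$ is invariant and $0\leq h_1\leq f$, we obtain $|\hat h_1(\xi)|\leq3/q$.

By \eqref{phi}, the variance of $h_1$ is at most $Cq^{r-1}D(f)/\log q$. Here we bound the variance by $\EE(h_1-1)^2$ when $h=f$, and by $\EE h_1^2$ otherwise. Parseval's identity gives
\[\sum_{\prim}|\hat h_1(\xi)|^p\leq(3/q)^{p-2}\,Cq^{r-1}D(f)/\log q.\]
All Fourier coefficients of $h_2$ equal $a=\EE h_2$. We have $a\leq q^{-r}$, and $a\leq D(f)/\log q$ by \eqref{phi}. Their $p$-th powers sum to $q^{2r}a^p\leq q^{r(3-p)}a\leq q^{r+1-p}a$, since $p\geq r\geq3$.
\end{proof}

The quantity $\Lambda_R(f)$ can be of order $q$, for instance when $f$ is concentrated on pairs of proportional vectors. The next lemma shows that a suitable discount on the large values of $f$ removes almost all of this excess.

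\begin{lemma}\label{discount}
Fix $\alpha>1/(r-1)$ and put $b_0=\sqrt{\log q}$. For admissible $f$, let $w=(b_0/\max\{f,b_0\})^\alpha$. Then
\[\Phi(f):=\EE\Big[\psi_R(z_1,\ldots,z_r)\,\max_jw(z_j)\prod_jf(z_j)\Big]\leq1+\frac{C\,D(f)}{\log\log q},\]
where $C$ depends only on $r$ and $\alpha$.
\end{lemma}

\begin{proof}
Write $D=D(f)$. For $0<s<1$, put $b=b_0s^{-1/\alpha}$, $h_s=f\one_{f\geq b}$ and $g_s=f-h_s$. We have $w(z)\leq s$ exactly when $f(z)\geq b$. Therefore
\[\Phi(f)=\int_0^1\big(\Lambda_R(f)-\Lambda_R(h_s)\big)\,ds.\]

\medskip
{\bf Case 1.} Suppose $s\leq1/q$. By Lemma~\ref{coefficients}, the integrand is at most $\Lambda_R(f)\leq1+CqD/\log q$.

\medskip
{\bf Case 2.} Suppose $s>1/q$. By \eqref{phi}, we have $\EE h_s\leq D/(\log b_0-1)$ and $\EE(g_s-1)^2\leq2bD$. Moreover, $|\hat f^r-\hat h_s^r|\leq r|\hat g_s|\max\{|\hat f|,|\hat h_s|\}^{r-1}$. By Lemma~\ref{coefficients}, Cauchy--Schwarz and Parseval, the integrand is at most
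\[1+\EE h_s+r\Big(\sum_{\prim}\hat g_s^{\,2}\Big)^{1/2}\Big(\sum_{\prim}\big(\hat f^{\,2r-2}+\hat h_s^{\,2r-2}\big)\Big)^{1/2}
\leq1+\frac{CD}{\log\log q}+CD\Big(\frac{b\,q^{3-r}}{\log q}\Big)^{1/2}.\]
As $q^{3-r}\leq s^{r-3}$, the last term is at most $CD(\log q)^{-1/4}s^{(r-3-1/\alpha)/2}$. The exponent of $s$ exceeds $-1$, because $1/\alpha<r-1$.

\medskip
Integrating the two bounds proves the lemma.
\end{proof}

Suppose that $q^r$ divides $n$. We call $x\in(\FF^r)^n$ \emph{balanced} if every vector of $\FF^r$ occurs equally often among the $x_i$. We call $z\in(R^r)^n$ balanced if $\pi(z)$ is balanced for each residue map $\pi$. For an edge $e$, write $z_e=(z_{e(1)},\ldots,z_{e(r)})$. In the main result of this section, sparsity pays for the discount.

\begin{proposition}\label{moment}
Let $0<\varepsilon<1$, and fix $q$ large in terms of $r$ and $\varepsilon$. Let $n\to\infty$ through multiples of $q^r$, let $m\leq rn$, and let $z\in(R^r)^n$ be a uniform balanced collection, independent of $G=G(n,m)$. Then
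\[\EE\Big[\one_{G\text{ is $\varepsilon$-sparse}}\prod_{e\in G}\psi_R(z_e)\Big]\leq1+o(1).\]
\end{proposition}

\begin{proof}
Given $z$, let $f$ be the density of $\lambda z_i$ with respect to the uniform measure, where $\lambda\in R^\times$ and $i\in[n]$ are uniform. It is admissible. We first fix $z$ and average over $G$.

\medskip
{\bf Case 1.} Suppose $\EE(f-1)^2\leq n^{-4/5}$. We drop the indicator. By \eqref{fourier} and Parseval, the average is $\Lambda_R(f)^m\leq(1+n^{-2r/5})^m=1+o(1)$.

\medskip
{\bf Case 2.} Suppose $\EE(f-1)^2>n^{-4/5}$. Choose $\alpha>1/(r-1)$ with $\theta:=1-\alpha(r-1-\varepsilon)>0$, and put $\tau_i=-\log w(z_i)\geq0$. If $G$ is $\varepsilon$-sparse, then
\[\sum_{e\in G}\min_j\tau_{e(j)}=\int_0^\infty e_G(\{i:\tau_i>s\})\,ds\leq(r-1-\varepsilon)\sum_i\tau_i.\]
By \eqref{phi}, $\sum_i\tau_i=\alpha n\,\EE[\one_{f\geq b_0}f\log(f/b_0)]\leq\alpha nD(f)$. Hence
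\[\one_{G\text{ is $\varepsilon$-sparse}}\leq\mathrm e^{(1-\theta)nD(f)}\prod_{e\in G}\max_jw(z_{e(j)}).\]
For large $q$, Lemma~\ref{discount} bounds the average over $G$ by $\mathrm e^{(1-\theta)nD(f)}\Phi(f)^m\leq\mathrm e^{(1-\theta/2)nD(f)}$.

\medskip
It remains to average Case~2 over $z$. The function $f$ records how many $z_i$ lie in each orbit of $R^\times$, so it has $n^{O(1)}$ possible values. For independent uniform $z_i$, the standard multinomial bound shows that a given $f$ has probability at most $\mathrm e^{-nD(f)}$. Conditioning on being balanced costs a factor $n^{O(1)}$. Finally, $D(f)\geq n^{-4/5}/(2q^r)$ in Case~2, by \eqref{phi}. So this case contributes at most $n^{O(1)}\exp(-\theta n^{1/5}/(4q^r))=o(1)$.
\end{proof}

\section{Constructing realizations}\label{s5}

We now prove the first part of Theorem~\ref{A}, together with Theorem~\ref{B}. It is convenient to record the coefficients of the dependencies along with the vectors.

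\begin{definition}
Let $Y(G)$ be the scheme over $\ZZ$ with vector coordinates $x_1,\ldots,x_n$ of length $r$, invertible scalar coordinates $\lambda_{e,j}$ for $e\in G$ and $j\in[r]$, and the $rm$ scalar equations
\begin{equation}\label{Y}
\sum_j\lambda_{e,j}\,x_{e(j)}=0\qquad(e\in G).
\end{equation}
Let $S\subset[n]$. An \emph{$S$-stress} at a point $(x,\lambda)\in Y(G)(\FF)$ is a family of vectors $\xi_e\in\FF^r$ such that
\[\xi_e\cdot x_{e(j)}=0\quad\text{for all }e,j,\qquad\text{and}\qquad\sum_{(e,j):\,e(j)=i}\lambda_{e,j}\,\xi_e=0\quad\text{for all }i\notin S.\]
Its \emph{support} is the set of edges with $\xi_e\neq0$. A \emph{stress} is an $\emptyset$-stress.
\end{definition}

Thus an $S$-stress is a linear relation among the rows of the Jacobian of \eqref{Y}, after the columns of the $x_i$ with $i\in S$ have been deleted.

\subsection{Smooth points over finite fields}

Fix $c<c'<c_r$ and put $m'=\lfloor c'n\rfloor$. By Lemma~\ref{random}(ii), choose $0<\varepsilon<1/2$ such that $G(n,m')$ is $2\varepsilon$-sparse w.h.p. Fix $q$ as in Proposition~\ref{moment}, and assume for now that $q^r$ divides $n$.

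\begin{definition}[Planted model]
Choose a uniform balanced $x\in(\FF^r)^n$. Then choose $k$ independent pairs $(e,\lambda_e)\in[n]^r\times(\FF^\times)^r$, each uniform among those satisfying \eqref{Y}. The result is a hypergraph with $k$ edges, together with a \emph{planted point} $(x,\lambda)$.
\end{definition}

Since $x$ is balanced, exactly a proportion $q^{-r}$ of all pairs satisfy \eqref{Y}. Given $x$, a planted edge therefore has density $\psi_\FF(x_e)\leq q^r$ with respect to a uniform edge.

\begin{lemma}\label{close}
For $k\leq m'$, the total variation distance between the planted hypergraph with $k$ edges and $G(n,k)$ tends to zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{random}(i), planted hypergraphs with at most $m'$ edges are $\delta_q$-expanding w.h.p., for a constant $\delta_q>0$. Assume the lemma for $k_0$, and let $k_0\leq k\leq\min\{m',k_0+\varepsilon\delta_qn\}$. The first $k_0$ planted edges are then $2\varepsilon$-sparse w.h.p. Hence all $k$ edges are $\varepsilon$-sparse w.h.p.: a set $U$ with $|U|\geq\delta_qn$ gains at most $\varepsilon|U|$ edges, and smaller sets are covered by Remark~\ref{leaves}.

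Let $\mathcal S$ be the event of being $\varepsilon$-sparse. The planted hypergraph has density $Z(G)=\EE_x\prod_e\psi_\FF(x_e)$ with respect to $G(n,k)$. We have shown that $\EE[Z\one_{\mathcal S}]\to1$, and we know that $\PP(\mathcal S)\to1$. Since $\psi_{\FF\times\FF}((x,x')_e)=\psi_\FF(x_e)\psi_\FF(x'_e)$, Proposition~\ref{moment} gives $\EE[Z^2\one_{\mathcal S}]\leq1+o(1)$. Therefore $\EE[(Z-1)^2\one_{\mathcal S}]\to0$, and so $\EE|Z-1|\to0$. This is the lemma for $k$. Starting from $k_0=0$, we reach any $k\leq m'$ in a bounded number of steps.
\end{proof}

\begin{lemma}\label{nostress}
In the planted model with $m'$ edges, w.h.p.\ there is no nonzero stress at the planted point.
\end{lemma}

\begin{proof}
Let $N\geq1$ be the number of stresses. Take $y\in(\FF^r)^n$ and $\mu_{e,j}\in\FF$ uniformly. By orthogonality of characters,
\[N=\sum_{(\xi_e)}\EE_{y,\mu}\,\chi_0\Big(\sum_{e,j}\xi_e\cdot\big(\lambda_{e,j}y_{e(j)}+\mu_{e,j}x_{e(j)}\big)\Big)
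=\EE_y\prod_eq^r\,\PP_\mu\Big(\sum_j\big(\lambda_{e,j}y_{e(j)}+\mu_{e,j}x_{e(j)}\big)=0\Big).\]
The last equation and \eqref{Y} together say that $\sum_j(\lambda_{e,j}+t\mu_{e,j})z_{e(j)}=0$ over $R=\FF[t]/(t^2)$, where $z=x+ty$. Consequently, the planted expectation of $N\one_{\mathcal S}$ is the expectation in Proposition~\ref{moment} for this ring, and is at most $1+o(1)$. By Lemma~\ref{close}, $\mathcal S$ holds w.h.p.\ in the planted model. Hence $N=1$ w.h.p.
\end{proof}

To remove the unwanted dependencies, we must also control the $S$-stresses for all small $S$ at once. We do this by discarding some edges at random.

\begin{proposition}\label{point}
Let $m/n\to c<c_r$ and $\delta>0$. For every sufficiently large prime power $q$ there is $\beta_0>0$ such that, w.h.p., $Y(G(n,m))$ has an $\FF_q$-point with the following property:
\begin{equation}\label{flex}
\text{every $S$-stress with $|S|\leq\beta_0n$ has fewer than $\delta n/2$ edges in its support.}
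\end{equation}
\end{proposition}

\begin{proof}
First let $q^r$ divide $n$. Take the planted model with $m'$ edges, and assume that it has no nonzero stress. An $S$-stress is then determined by the sums $\sum_{e(j)=i}\lambda_{e,j}\xi_e$ for $i\in S$. So there are at most $q^{r|S|}$ of them.

Keep a uniformly random set of $m$ edges. The result is the planted model with $m$ edges, and its $S$-stresses are the old ones whose supports were kept. A given set of at least $\delta n/2$ edges is kept with probability at most $(m/m')^{\delta n/2}$. Thus \eqref{flex} fails with probability at most
\[(m/m')^{\delta n/2}\sum_{s\leq\beta_0n}\binom nsq^{rs},\]
which tends to zero for small $\beta_0$. The existence of a point satisfying \eqref{flex} is a property of the hypergraph alone, so Lemma~\ref{close} transfers it to $G(n,m)$.

For general $n$, add fewer than $q^r$ points to reach a multiple of $q^r$, and apply the above with $\delta/2$. The added points lie in no edge with probability bounded away from zero. We condition on this event and delete them.
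\end{proof}

\subsection{Deforming to a realization}

The remaining step is deterministic.

\begin{proposition}\label{deform}
Let $G$ be simple and $\delta$-expanding, and suppose that $Y(G)$ has an $\FF_q$-point $P$ satisfying \eqref{flex}. Put $\beta=\min\{\beta_0/(2r+1),\delta/4\}$ and assume $\beta n\geq r$. Let $K$ be algebraically closed, of characteristic zero or containing $\FF_q$. Then $M=M(G)$ satisfies:
\begin{enumerate}
\item[(i)] $M$ is realizable over $K$, and $V_M$ has an irreducible component of dimension $rn-m$.
\item[(ii)] Every set $S$ with $|S|\leq\beta n$ lies in a set $\overline S$ with $|\overline S|\leq(2r+1)|S|$ such that $M|\overline S$ is nilpotent and $I_M\cap K[x_i:i\in\overline S]=I_{M|\overline S}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|S|\leq\beta n$. Consider the sets of at most $\delta n$ edges all of whose leaves lie in $S$. By Remark~\ref{leaves}, each has at most $2|S|\leq\delta n/2$ edges. So these sets are closed under union, and there is a largest one, $F_S$. Put $\overline S=S\cup V(F_S)$. Then $|\overline S|\leq(2r+1)|S|\leq\beta_0n$.

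\medskip
{\bf Claim.} A nonempty set $F$ of at most $\delta n/2$ edges, disjoint from $F_S$, has a leaf outside $\overline S$.

\medskip
Otherwise all leaves of $F\cup F_S$ would lie in $S$, contradicting maximality. This proves the claim. It follows that $F_S$ is the set of all edges inside $\overline S$, and Remark~\ref{leaves} shows that $M|\overline S$ is nilpotent.

Let $Y_S$ be the scheme defined by \eqref{Y} for the edges $F_S$ on the points $\overline S$. Removing one edge with a leaf at a time, and solving its equation for the vector at that leaf, identifies $Y_S$ with the product of a torus and an affine space. So $(Y_S)_K$ is irreducible.

Suppose that a nonzero $\overline S$-stress at $P$ has support disjoint from $F_S$. By \eqref{flex} and the claim, its support has a leaf outside $\overline S$. The condition at this leaf reads $\lambda_{e,j}\xi_e=0$, which is impossible. Hence the equations of the edges outside $F_S$ have a Jacobian of full row rank at $P$ with respect to the variables that do not occur in $Y_S$. By the Jacobian criterion, the projection $Y(G)\to Y_S$ is smooth at $P$. For $S=\emptyset$, this says that $Y(G)$ is smooth over $\ZZ$ at $P$, of relative dimension $rn$.

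Let $Y^\circ$ be the open neighbourhood of $P$ on which all these projections are smooth. It is flat over $\ZZ$, so its fibre over $\mathbb Q$ is nonempty. Thus $Y^\circ_K\neq\emptyset$ for either kind of field $K$. Let $X$ be an irreducible component of $Y^\circ_K$. It is open in $Y(G)_K$ and has dimension $rn$. Smooth maps are open, so
\begin{equation}\label{dominant}
X\longrightarrow(Y_S)_K\quad\text{is dominant whenever }|S|\leq\beta n.
\end{equation}

(i) Let $T$ be an $r$-set that is not an edge. Every $F\subset F_T$ satisfies $|V(F)\setminus T|\geq|F|$. For $|F|\leq2$ this holds because $G$ is simple and $T$ is not an edge. For $|F|\geq3$ it holds because $|V(F)|\geq(r-\frac54)|F|>|F|+r-1$. By Hall's theorem, the edges of $F_T$ have distinct representatives outside $T$. For general $\lambda$, the equations of $F_T$ can then be solved for the vectors at these representatives, with the vectors on $T$ prescribed arbitrarily. So $[T]$ does not vanish identically on $(Y_T)_K$, nor on $X$, by \eqref{dominant}.

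At a general point of $X$, the vanishing brackets are therefore exactly those of the edges, and we obtain a realization of $M$. Over $\Gamma_M$, the projection from $Y(G)_K$ is a bundle with fibre $(K^\times)^m$, since each circuit has a unique dependency up to scale. Hence $X$ maps densely to a component of $\Gamma_M$ of dimension $rn-m$.

(ii) A polynomial in $I_M\cap K[x_i:i\in\overline S]$ vanishes on $X$, and so on $(Y_S)_K$, by \eqref{dominant}. Every realization of $M|\overline S$ comes from a point of $(Y_S)_K$, because the dependency of a circuit has no zero coefficient. So the polynomial lies in $I_{M|\overline S}$. The other inclusion holds because realizations of $M$ restrict to realizations of $M|\overline S$.
\end{proof}

\begin{theorem}\label{below}
Let $m/n\to c<c_r$, and let $K$ be algebraically closed. There is $\beta>0$ such that, w.h.p., a uniformly random matroid of rank $r$ on $[n]$ with $m$ nonbases satisfies (i) and (ii) of Proposition~\ref{deform}.
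\end{theorem}

\begin{proof}
Take $\delta$ from Lemma~\ref{random}(i). Take $q$ large, and a power of the characteristic of $K$ if this is positive. Combine Propositions~\ref{point} and~\ref{deform} with Lemma~\ref{transfer}.
\end{proof}

\section{Point-line configurations}\label{s6}

In this section $r=3$ and $K=\CC$. We bound the dimension of the set of realizations at which the circuit polynomials have linearly dependent differentials. The bound is deterministic and applies to all components of $\Gamma_M$.

\subsection{Subspaces on graphs with few short cycles}

\begin{definition}
A finite family $(a_s)$ of subspaces of a finite-dimensional complex vector space $E$ is \emph{$L$-spread} if $\sum_s\dim(a_s\cap B)\leq L\dim B$ for every subspace $B\subset E$.
\end{definition}

This property is preserved when each $a_s$ is replaced by a subspace of itself.

\begin{lemma}\label{spread}
Let $(a_s)$ be a finite family of subspaces of $E$, and let $L>0$.
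\begin{enumerate}
\item[(i)] There is a subspace $B$ with $\dim B\leq L^{-1}\sum_s\dim a_s$ such that the images of the $a_s$ in $E/B$ are $L$-spread.
\item[(ii)] If $(a_s)$ is $L$-spread, then $E$ has a Hermitian inner product for which the orthogonal projections $P_s$ onto the $a_s$ satisfy $\sum_sP_s\leq(L+1)\operatorname{Id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $B$ maximizing $\sum_s\dim(a_s\cap B)-L\dim B$. The maximum is nonnegative, which bounds $\dim B$. For $B'\supset B$, the image of $a_s$ meets $B'/B$ in dimension $\dim(a_s\cap B')-\dim(a_s\cap B)$. So maximality gives the spread condition.

(ii) Fix an inner product $H_0$, and compute determinants in $H_0$-orthonormal bases. For inner products $H\leq H_0$, put
\[\Psi(H)=(\det H)^{-L-1}\prod_s\det(H|_{a_s}).\]
We show that $\Psi$ attains its minimum. Let $b_1,\ldots,b_p$ be an $H_0$-orthonormal basis, put $B_j=\langle b_1,\ldots,b_j\rangle$, and let $I_s=\{j:a_s\cap B_j\neq a_s\cap B_{j-1}\}$. The Pl\"ucker coordinate of $a_s$ indexed by $I_s$ is nonzero, and $\sum_s|I_s\cap[j]|\leq Lj$ for all $j$. Suppose that $H$ is diagonal in this basis, with entries $\mu_1\leq\cdots\leq\mu_p\leq1$. The Cauchy--Binet formula and summation by parts give
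\[\prod_s\det(H|_{a_s})\geq\kappa\prod_s\prod_{j\in I_s}\mu_j\geq\kappa(\det H)^L\]
for some $\kappa>0$. The same sets $I_s$, and one constant $\kappa$, work for all nearby bases. By compactness of the unitary group, one constant works for all $H$. Thus $\Psi(H)\geq\kappa/\det H$, and a minimizer $H$ exists.

For $v\in E$, replace the form $H(y,y)$ by $H(y,y)-u|H(y,v)|^2$ with $u\geq0$ small. The derivative of $\log\Psi$ at $u=0$ is $(L+1)\|v\|^2-\sum_s\|P_sv\|^2$, computed with respect to $H$. It is nonnegative by minimality.
\end{proof}

To avoid confusion with hypergraphs, we call the edges of a graph \emph{arcs}.

\begin{lemma}\label{graph}
Consider a finite graph with $N$ arcs, of which $N_\ell$ lie on cycles of length at most $\ell+1$. Attach a subspace $A_v\subset E$ to each vertex $v$, and a subspace $a_s\subset A_u\cap A_v$ of dimension at most $4$ to each arc $s=uv$. If $(a_s)$ is $L$-spread, then
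\[\dim\sum_vA_v\leq\sum_v\dim A_v-\sum_s\dim a_s+\frac{4(L+1)N}{\ell}+4N_\ell.\]
\end{lemma}

\begin{proof}
Orient the arcs, and let $\partial:\bigoplus_sa_s\to\bigoplus_vA_v$ be the signed incidence map. Its image lies in the kernel of the sum map to $E$. So it suffices to bound $\dim\ker\partial$ by the last two terms. We use the inner product of Lemma~\ref{spread}(ii), for which the sum map $\bigoplus_sa_s\to E$ has squared norm at most $L+1$.

Let $y=(y_s)\in\ker\partial$, and let $s_0=uv$ be an arc on no cycle of length at most $\ell+1$. Measure distances from $v$ in the graph with $s_0$ removed. For $0\leq j<\ell$, sum the equations $\partial y=0$ over the vertices at distance at most $j$. As $u$ is not among them, we find that $y_{s_0}$ is a signed sum of the $y_s$ over the arcs joining distance $j$ to distance $j+1$. These $\ell$ sets of arcs are disjoint, so
\[\ell\,\|y_{s_0}\|^2\leq(L+1)\|y\|^2.\]
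Hence the diagonal block at $s_0$ of the orthogonal projection onto $\ker\partial$ has norm at most $(L+1)/\ell$, and trace at most $4(L+1)/\ell$. Each of the remaining $N_\ell$ blocks has trace at most $4$. The sum of all these traces is $\dim\ker\partial$.
\end{proof}

\subsection{Dimension and singularities}

The \emph{incidence graph} of a simple hypergraph has a vertex for each point and each edge, and an arc $(e,i)$ whenever $i\in e$. Let $\Sigma_M\subset\Gamma_M$ be the closed set where the differentials of the brackets of the nonbases are linearly dependent.

\begin{proposition}\label{singular}
For all $\varepsilon,\delta,C>0$ there are $\eta>0$ and $\ell$ with the following property. Let $G$ be simple, $\varepsilon$-sparse and $\delta$-expanding, with $\sum_i\deg(i)^2\leq Cn$. Suppose that at most $\eta n$ arcs of its incidence graph lie on cycles of length at most $\ell+1$. Then every component of $\Sigma_{M(G)}$ has dimension less than $3n-m-\eta n$.
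\end{proposition}

\begin{proof}
Let $\eta$ be small, and put $L=1/\eta$, $\ell=\lceil\eta^{-2}\rceil$ and $k=2n-m$. Implied constants depend only on $\varepsilon,\delta,C$. By Cauchy--Schwarz,
\begin{equation}\label{meet}
\text{a set $U$ of points meets at most $\sqrt{Cn|U|}$ edges.}
\end{equation}

Suppose that some component is too large. It is invariant under the connected group $\mathrm{GL}_3\times(\CC^\times)^n$. Normalizing $x_i=(1,p_i)$ with $p_i\in\CC^2$, we obtain an irreducible variety $X\subset(\CC^2)^n$ of realizations with $\dim X\geq k-\eta n$. The gradient $\nabla_i[e]$ with respect to $p_i$, for $i\in e$, is a nonzero covector whose kernel is the direction of the line of $e$. After shrinking $X$, we may assume that it is smooth and carries regular functions $\omega_e$ such that
\begin{equation}\label{equilibrium}
\sum_{e\ni i}\sigma_{e,i}=0\quad\text{for all }i,\qquad\text{where }\sigma_{e,i}=\omega_e\nabla_i[e].
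\end{equation}
We may also assume that $\omega_e$ is nowhere zero for $e$ in a nonempty set $F$, and identically zero otherwise. By \eqref{equilibrium}, $F$ has no leaves, so $|F|>\delta n$. Sparsity gives
\begin{equation}\label{slack}
2|V(F)|-|F|\geq\varepsilon|V(F)|\geq\varepsilon\delta n/2.
\end{equation}

Fix a point of $X$. In its cotangent space, attach to each arc $(e,i)$ the span $\langle dp_i,d\sigma_{e,i}\rangle$ of the differentials of four coordinate functions. Let $B$ be the subspace given by Lemma~\ref{spread}(i), and let $E$ be the quotient by $B$. As $m\leq2n$, we have
\begin{equation}\label{large}
\dim E\geq k-O(\eta)n.
\end{equation}
From now on, all differentials are taken in $E$. The $dp_i$ span $E$, and the error terms in Lemma~\ref{graph} are $O(\eta)n$. Call an edge $e$ \emph{full} if $\dim\langle dp_i\rangle=2$ for each $i\in e$ and $\dim\langle dp_i:i\in e\rangle=5$.

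\medskip
{\bf Claim 1.} All but $O(\eta^{1/4})n$ edges are full.

\medskip
Put $h_i=\dim\langle dp_i\rangle$ and $d_e=\sum_{i\in e}h_i-\dim\langle dp_i:i\in e\rangle\geq0$. Apply Lemma~\ref{graph} with $A_i=a_{e,i}=\langle dp_i\rangle$ and $A_e=\sum_{i\in e}A_i$. It gives
\begin{equation}\label{first}
\dim E\leq\sum_ih_i-\sum_ed_e+O(\eta)n.
\end{equation}
Let $n_j$ be the number of points with $h_i=j$. Let $m_0$ and $m_2$ count the edges with $d_e=0$ and $d_e\geq2$, respectively.

The dual of $E$ is a subspace $W$ of the tangent space of $X$. Its projection $W_i$ to the $i$-th factor $\CC^2$ has dimension $h_i$. If $d_e=0$, then $W$ projects onto $\prod_{i\in e}W_i$. Since $d[e]$ vanishes on $W$, each of these $W_i$ is then contained in the direction of the line of $e$. So $h_i\leq1$ for all $i\in e$. Distinct edges span distinct lines in a realization, so a point with $h_i=1$ lies on at most one such edge.

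Let $b$ be the number of edges with $d_e=0$ that have exactly one point with $h_i=1$. Then $b\leq n_1$, and $b\leq\sqrt{Cnn_0}$ by \eqref{meet}. Using sparsity for the edges having no such point, we get $m_0\leq(2-\varepsilon)n_0+b+(n_1-b)/2$. Therefore
\[\sum_ih_i-\sum_ed_e\leq(2n-2n_0-n_1)-(m-m_0+m_2)\leq k-\varepsilon n_0-\frac{n_1-b}{2}-m_2.\]
By \eqref{large} and \eqref{first}, each of $n_0$, $n_1-b$ and $m_2$ is $O(\eta)n$. Hence $n_1=O(\eta^{1/2})n$. An edge that is not full has $d_e\geq2$ or contains a point with $h_i<2$. So Claim~1 follows from \eqref{meet}.

\medskip
We now take larger subspaces, namely
\[a_{e,i}=\langle dp_i,d\sigma_{e,i}\rangle,\qquad A_i=\langle dp_i\rangle+\sum_{e\ni i}a_{e,i},\qquad A_e=\sum_{i\in e}a_{e,i}.\]
Put $d'_e=\sum_{i\in e}\dim a_{e,i}-\dim A_e\geq0$. A full edge outside $F$ has $d'_e=1$.

\medskip
{\bf Claim 2.} A full edge $e\in F$ has $d'_e\geq6$.

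\medskip
After a linear change of coordinates in $\CC^2$, write the three points of $e$ locally as $p_i=(s_i,us_i+v)$ for $i=1,2,3$, with the $s_i$ distinct. Up to a common sign, $\sigma_{e,i}=\tau_i\cdot(-u,1)$, where
\[\tau_1=\omega_e(s_3-s_2),\qquad\tau_2=\omega_e(s_1-s_3),\qquad\tau_3=\omega_e(s_2-s_1).\]
The $\tau_i$ are nonzero, so $a_{e,i}=\langle du,dv,ds_i,d\tau_i\rangle$. By fullness, $du,dv,ds_1,ds_2,ds_3$ are independent, and together with $d\omega_e$ they span $A_e$. If $\dim A_e=6$, then each $a_{e,i}$ has dimension $4$, and $d'_e=6$.

Suppose that $\dim A_e=5$. Each $a_{e,i}$ has dimension at least $3$. If two of them, say $a_{e,1}$ and $a_{e,2}$, had dimension $3$, then $d\log(\tau_1/\tau_2)$ would lie in $\langle du,dv,ds_1,ds_2\rangle$. But its coefficient of $ds_3$ is $(s_3-s_2)^{-1}-(s_3-s_1)^{-1}\neq0$. Hence $d'_e\geq11-5=6$, which proves Claim~2.

\medskip
We have $\dim A_i\leq2$ for $i\notin V(F)$. If $i$ lies on $j\geq1$ edges of $F$, then \eqref{equilibrium} gives $\dim A_i\leq2+2(j-1)=2j$. So $\sum_i\dim A_i\leq2(n-|V(F)|)+6|F|$. By Lemma~\ref{graph} and the two claims,
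\begin{align*}
\dim E&\leq2(n-|V(F)|)+6|F|-(m-|F|)-6|F|+O(\eta^{1/4})n\\
&=k-\big(2|V(F)|-|F|\big)+O(\eta^{1/4})n.
\end{align*}
For small $\eta$, this contradicts \eqref{slack} and \eqref{large}.
\end{proof}

\begin{theorem}\label{rank3}
Let $m/n\to c<c_3$, and let $M$ be a uniformly random matroid of rank $3$ on $[n]$ with $m$ nonbases. There is $\eta>0$ such that w.h.p.\ the complex scheme $\Gamma_M$ is a nonempty normal complete intersection of pure dimension $3n-m$, whose singular locus has codimension at least $\eta n$. In particular, the ideal $I_{\mathcal C(M)}:J_M^\infty$ is radical and equals $I_M$.
\end{theorem}

\begin{proof}
In $G(n,m)$, the sum $\sum_i\deg(i)^2$ has mean and variance $O(n)$. For fixed $\ell$, the expected number of cycles of length at most $\ell+1$ in the incidence graph is bounded. By Lemmas~\ref{transfer} and~\ref{random}, Proposition~\ref{singular} therefore applies w.h.p. Moreover, $\Gamma_M\neq\emptyset$ w.h.p., by Theorem~\ref{below}.

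By Krull's theorem, each component of $\Gamma_M$ has dimension at least $3n-m$, so it is not contained in $\Sigma_M$. Outside $\Sigma_M$, the scheme is smooth of dimension $3n-m$. Hence $\Gamma_M$ is a complete intersection of this dimension, and its singular locus has codimension at least $\eta n$. For large $n$, Serre's criterion shows that it is normal, and thus reduced. The last assertion restates reducedness.
\end{proof}

\section{Examples and applications}\label{s7}

\begin{example}[Ranks three and four]
Equation~\eqref{cr} gives $c_3\approx1.9764$ and $c_4\approx2.9994$. In rank three, repeatedly delete the points that lie on at most two lines. By the core theorem for random hypergraphs \cite{Molloy}, a positive proportion of the points survives w.h.p.\ once
\[c>\min_{u>0}\frac{u}{3Q(u,2)^2}\approx1.553.\]
From this density up to $c_3$, almost all configurations are realizable although they cannot be built one point at a time. Close to $c_3$, about $92\%$ of the points survive, and on average they lie on almost six of the surviving lines.
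\end{example}

\begin{example}[Non-Pappus matroid]
The non-Pappus matroid has nine points and eight three-point lines, with at most three lines through each point. It is therefore $1$-sparse, but it is not realizable over any field. Adding these points and lines disjointly to a large configuration preserves sparsity and the limiting density, and destroys realizability. So Theorem~\ref{A} does not extend to all matroids that satisfy the count.
\end{example}

Theorems~\ref{B} and~\ref{C} together show that typical matroid varieties need equations of large degree.

\begin{corollary}
Let $r=3$, $K=\CC$ and $1<c<c_3$. There is $\beta>0$ such that w.h.p.\ $V_M$ is not the zero set of any family of polynomials of degree at most $\beta n$.
\end{corollary}

\begin{proof}
Take $\beta$ from Theorem~\ref{below}. The ideal $I_M$ is homogeneous in each vector $x_i$, and a multihomogeneous element of degree at most $\beta n$ involves a set $S$ of at most $\beta n$ points. By the proof of Proposition~\ref{deform}(ii), it vanishes on $(Y_S)_\CC$. In a general collection of rank two, each triple has a dependency with nonzero coefficients, so its restriction to $\overline S$ comes from $(Y_S)_\CC$. Thus all elements of $I_M$ of degree at most $\beta n$ vanish on the collections of rank at most two. These form a variety of dimension $2n+2>3n-m$, which is not contained in $V_M$ by Theorem~\ref{rank3}.
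\end{proof}

\begin{remark}
Our arguments leave several questions open. They do not treat the critical density $c=c_r$. They do not produce real realizations, since the deformation starts from a finite field. They do not show that $V_M$ is irreducible. Finally, for $r\geq4$ they give the dimension of only one component. The proof of Proposition~\ref{singular} uses that two lines through a point are independent, whereas a matroid of higher rank does not force $r-1$ hyperplanes through a point to be independent.
\end{remark}

\end{document}
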